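# Pair Condensation in Weakly Coupled t-J Ladders with the Exact Local Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract:** Doped t-J ladders with strong rung exchange are analyzed without a mean field or Gutzwiller approximation. A unitary transformation bounds the Hamiltonian from both sides in terms of hard core hole pairs. For ladders on an expander network of fixed coordination number, coupled only by arbitrarily weak single electron hopping, we prove a superconducting phase transition at all sufficiently small dopings $\delta$. On the cubic lattice we prove condensation up to lengths of order $\delta^{-1/2}$. The order parameter grows as $\sqrt\delta$ and has opposite signs on legs and rungs. For one ladder the leading strong coupling form of their ratio is obtained at every doping.

&nbsp;

Two holes in an antiferromagnetic ladder have an option which they lack in a chain: they can share a rung and leave all other singlets intact [1]. Sigrist, Rice and Zhang [2] concluded from a Gutzwiller renormalized mean field theory that the doped spin liquid becomes a modified d-wave superconductor, and that weakly coupled ladders should have a true phase transition. The pairing on a single ladder has since been confirmed numerically, and for strong rungs second order perturbation theory leads to hard core bosons [3,4]. Transition temperatures of arrays have been computed with the interladder coupling treated in mean field [5]. Superconducting order has been proved for fermions with an explicit pair interaction [6] and for the half-filled attractive Hubbard model [7], but we know of no proof for a doped t-J model.

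One obstacle is that perturbation theory to finite order leaves an extensive error, which exceeds the condensation energy at small doping or weak interladder coupling. In this letter we remove that error by dressing the spin liquid and a single hole pair exactly. Condensation then follows from a gap in the kinetic energy, an idea used for bosons by Lieb and Seiringer [8] and, in the thermodynamic limit on hyperbolic spaces, by Lemm and Siebert [9].

We label rungs by $i$, legs by $m=1,2$ and links between neighboring rungs by $b=(ij)$. The Hamiltonian is ${\cal H}=H_0+\sum_bV_b$, with

$$
\begin{aligned}
H_0&=\sum_i\Big[-t_y\sum_s(c^\dagger_{i1s}c_{i2s}+h.c.)+J_y\,{\bf S}_{i1}\cdot{\bf S}_{i2}+\tfrac12Dn_i\Big],\\
V_b&=\sum_{m}\Big[-t_b\sum_s(c^\dagger_{ims}c_{jms}+h.c.)+J_b\,{\bf S}_{im}\cdot{\bf S}_{jm}\Big].
\end{aligned}\tag{1}
$$

Double occupancy is excluded exactly. The term with $D=3J_y/4$ only shifts the chemical potential. Along a ladder $(t_b,J_b)=(t_x,J_x)$, and between ladders $(t_b,J_b)=(t_z,0)$ with $0<t_z\le t_x$. We set $J_y=1$, fix $0<t_y<3/8$ and the ratio $J_x/t_x$, and use $\epsilon=t_x$ as the small parameter. Define

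$$
\tau_b=\frac{2t_b^2D}{D^2-4t_y^2},\qquad v_b=\frac38J_b^2,\qquad r=\frac{2t_xt_y}{D^2-4t_y^2}.\tag{2}
$$

We assume $u=4\tau_x-v_x>0$, which holds whenever $|J_x|<16t_x/3$.

Two arrangements of periodic ladders of length $L\ge4$ are considered. Each is divided into cells of $n_c$ rungs and has an energy scale $\Gamma$.

**(E)** The rungs form a periodic hypercubic lattice of side $L$ in $d=1,2$ or $3$ dimensions, with $t_z/t_x$ fixed. The cells are cubes whose side $\ell$ divides $L$. We put $\Gamma=\tau_x/\ell^2$ and $\theta=0$.

**(N)** The ladders sit on the $M$ vertices of a connected $z$-regular graph whose Laplacian has gap $\gamma$, and $t_z$ is arbitrary. A cell consists of the $M$ rungs with the same position along the ladders. We put $\Gamma=\gamma\tau_z$ and $\theta=1$.

Constants $c$, $C$ and $O(\cdot)$ depend only on $t_y$, $J_x/t_x$, and on $d$ and $t_z/t_x$ in (E) or $z$ in (N). In particular they do not depend on the system size, nor on $t_z$ in (N).

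The singlet pair operator on two sites is $(c_{\downarrow}c'_{\uparrow}-c_{\uparrow}c'_{\downarrow})/\sqrt2$. Let $\Delta_y$ be this operator on rung $i$. Let $\Delta_x$ be its mean over the two leg bonds from $i$ to the next rung. A bar denotes the average over a cell. In the grand canonical state at temperature $T$, with mean hole concentration $\delta$ per site, we study

$$
C_{\alpha\beta}=\text{mean over cells of }\langle\bar\Delta_\alpha\bar\Delta_\beta^\dagger\rangle .\tag{3}
$$

The case $T=0$ is included as a limit. The relevant small quantities are

$$
\eta=\frac{\tau_x\delta+T\ln(8e/\delta)+\theta\epsilon\tau_z}{\Gamma},\qquad \zeta=\sqrt\eta+\epsilon+\frac1{\epsilon\sqrt{n_c}} .\tag{4}
$$

Our main result is the following. *There is an $\epsilon_0>0$ such that for $\epsilon\le\epsilon_0$ and $\zeta\le1$*

$$
C_{yy}=\delta\,[1+O(\eta+\epsilon)],\qquad C_{xy}=-r\delta\,[1+O(\zeta)],\qquad C_{xx}=r^2\delta\,[1+O(\zeta)].\tag{5}
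$$

*For $T\ge Ct_x$, on the other hand, $C_{yy}\le C/n_c$ at every doping.*

For each $z\ge3$ there are arbitrarily large graphs with $\gamma$ bounded away from zero (expanders), for example random regular graphs, which are finite versions of the Bethe lattice [10]. Take such a family and fix $\epsilon$ small enough, depending also on the lower bound for $\gamma$. Then for **every** $t_z>0$, and for

$$
0<\delta\le c\gamma\,\frac{t_z^2}{t_x^2},\qquad T\le\frac{c\gamma\tau_z}{\ln(8e/\delta)},\tag{6}
$$

Eq. (5) gives $C_{yy}\ge\delta/2$ and $C_{xy}\le-r\delta/2$ for all large $M$, uniformly in $L$. The coordination number is bounded, so the average (3) is dominated by rungs whose distance diverges with $M$. This is off-diagonal long range order with the d-wave sign. It is absent at high temperature, so the system has a phase transition.

In case (E), Eq. (5) gives pair coherence over lengths up to $c\,\delta^{-1/2}$ when $T\ln(8e/\delta)\le\tau_x\delta$, however large the lattice. On the cubic lattice with $\ell=L$, up to $cL$ hole pairs occupy a single pair state, apart from a fraction $O(\eta+\epsilon)$.

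We now derive these statements, beginning with one rung and one link. The empty rung $|0\rangle$ and the singlet $|S\rangle$ have energy zero in $H_0$. The singly occupied states have energy $D/2\mp t_y$ and the triplets have energy 1. We call these seven states defects. Their energy is at least $g=D/2-t_y>0$.

Let $q_i$ project on the defects. Let $a_i=|S\rangle\langle0|$ annihilate a hole pair, so that $\Delta_y=a_i^\dagger$, and put $h_i=a_i^\dagger a_i$. We write $N_q=\sum q_i$, $N_p=\sum h_i$, and $N_h$ for the number of holes. Then $0\le N_h-2N_p\le N_q$. The operators $\Lambda_{ij}=(a_i-a_j)^\dagger(a_i-a_j)$, $i\ne j$, obey

$$
2h_ih_j\le\Lambda_{ij}\le|i-j|\sum_{b\in\text{path}}\Lambda_b\tag{7}
$$

along a shortest path. The first inequality holds because $\Lambda_{ij}\ge0$ commutes with $h_ih_j$ and equals 2 on its range. The second is the Schwarz inequality.

For a set $X$ of rungs let $P$ project on the states without defects in $X$, and let $Q=1-P\le\sum_Xq_i$. Suppose that a Hermitian operator $O$ on $X$ satisfies $POP=0$ and $OP=OPZ$, where $Z$ is a projector commuting with $P$. The Schwarz inequality then gives, for any $\xi>0$,

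$$
\pm O\le\|O\|\,\big[(1+\xi^{-1})Q+\xi Z\big].\tag{8}
$$

On a link, let $|{+}{+}\rangle$ and $|{-}{-}\rangle$ be the singlets formed from one bonding, or one antibonding, electron on each rung. Their energies are $D\mp2t_y$. Using $|S\rangle=(c^\dagger_{+\uparrow}c^\dagger_{+\downarrow}-c^\dagger_{-\uparrow}c^\dagger_{-\downarrow})|0\rangle/\sqrt2$ one finds

$$
V_b|S0\rangle=V_b|0S\rangle=-t_b(|{+}{+}\rangle-|{-}{-}\rangle),\qquad V_b|00\rangle=0 .\tag{9}
$$

The state $V_b|SS\rangle$ consists of two triplets and has squared norm $3J_b^2/4$. Thus $V_bP$ always has defects at **both** ends of $b$. The second order operator $K_b^0=-PV_bH_0^{-1}V_bP$ is

$$
K_b^0=\tau_b\Lambda_b+(2\tau_b-v_b)h_ih_j+(v_b-2\tau_b)(h_i+h_j)-v_b+O(t_b^2)(q_i+q_j).\tag{10}
$$

This is the boson model of Ref. 3, adapted to the exchange convention of Ref. 2. We put

$$
K=\sum_b\big[\tau_b\Lambda_b+(2\tau_b-v_b)h_ih_j\big]\ \ge\ \kappa\sum_b\tau_b\Lambda_b ,\tag{11}
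$$

where $\kappa=\min(1,u/2\tau_x)>0$ by (7).

The central step is to show that there are a number conserving unitary $U$ and constants $E_0$, $\mu_0$ such that

$$
\begin{gathered}
U{\cal H}U^\dagger=E_0+\mu_0N_h+H_0+K+R,\\
\pm R\le C\epsilon\Big(N_q+\sum_b\tau_b\Lambda_b+\theta\tau_zN_p\Big).
\end{gathered}\tag{12}
$$

This is an operator inequality on the whole Hilbert space, and its error has no term proportional to the volume.

We treat case (E) first, using two known results.

(i) For small $\epsilon$ the undoped model, with any set of links deleted, has a unique ground state and a gap of at least $1/2$, uniformly in $L$ [11].

(ii) Call $O$ quasi-local of size $s$ if $O=\sum_{\rho\ge0}O_\rho$, where $O_\rho$ is supported within distance $\rho$ of a given rung and $\|O_\rho\|\le C_ks(1+\rho)^{-k}$ for all $k$, uniformly in $L$. Let $H(\lambda)$ be a smooth family of even, finite range Hamiltonians with bounded couplings, and let ${\cal L}O=[H(\lambda),O]$. Then $\phi({\cal L})$ preserves quasi-locality if the Fourier transform of $\phi$ is bounded and decays faster than any power. So does the unitary flow generated by a lattice sum of even quasi-local operators, and so do the $\lambda$-derivatives of these maps [12,13].

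We always choose the pieces $O_\rho$ as follows. Take the partial expectation value of $O$ in the singlet product state outside a ball, and form the differences for successive balls. This map does not increase norms and fixes operators supported in the ball, so the decay of the pieces is retained. Each piece changes the electron number by the same amount as $O$.

Let $H(\lambda)=H_0+\lambda\hat V$, with $\hat V=\sum_b\hat V_b$, $\hat V_b=V_b/\epsilon$ and $0\le\lambda\le\epsilon$. At half-filling there is a gap by (i).

There is also a gap in the sector with two holes. To see this, delete the hopping between rungs, whose norm in this sector is $O(\epsilon)$. The rung occupations are then conserved. For each choice of occupations delete also the exchange links touching the one or two rungs which contain holes, a further change of norm $O(\epsilon)$. By (i), and up to shifts $O(\epsilon)$, there remains one level at the undoped ground state energy for each position of a hole pair. All other levels lie higher by at least $\min(1/2,2g)$. The one pair band of $H(\lambda)$ is therefore separated from the rest of its sector by at least $g/2$.

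Let $\Pi(\lambda)$ project on the undoped ground state together with this band. Then $\Pi(0)$ projects on the singlet product state, which we call the vacuum, and on the one pair states obtained from it with $a_i^\dagger$.

Choose a smooth, real, even function $\chi$ which equals 1 near zero and is supported in $(-g/2,g/2)$. Put $f(\omega)=(1-\chi(\omega))/\omega$. The quasi-adiabatic flow [12] is

$$
U'=UG,\qquad G=f({\cal L})\hat V=-G^\dagger,\qquad U(0)=1 .\tag{13}
$$

It is real, translation invariant and number conserving. Differentiating $[H,\Pi]=0$ gives ${\cal L}\Pi'=[\Pi,\hat V]$. Since $\Pi'$ only connects states across the gap, $\Pi'=[\Pi,G]$, and hence $U\Pi U^\dagger=\Pi(0)$. Also $\hat V+[G,H]=\chi({\cal L})\hat V$. With $U=U(\epsilon)$ we obtain

$$
U{\cal H}U^\dagger=H_0+\sum_bW_b,\qquad W_b=\int_0^\epsilon U(\lambda)\,\big[\chi({\cal L})\hat V_b\big]\,U(\lambda)^\dagger\,d\lambda .\tag{14}
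$$

The operator $\chi({\cal L})\hat V_b$ conserves the electron number and has no matrix elements across the gaps. Therefore **each** $W_b$ commutes with $\Pi(0)$. Such termwise block forms are familiar from proofs of gap stability [11]; here we apply the device to the pair band as well. By (ii),

$$
W_b=\epsilon W_b^{(1)}+\epsilon^2W_b^{(2)}+\epsilon^3W_b^{(3)}(\epsilon).
$$

All three terms are quasi-local of size one, and all commute with $\Pi(0)$ and $N_h$. We estimate them in turn.

The first term is $\chi({\cal L})\hat V_b$ at $\lambda=0$. It is supported on $b$ and annihilates the range of $P$, by the energies following (9). It contributes at most $C\epsilon N_q$ to $\pm R$.

The second term is supported on $b$ and the adjacent links. It is bilinear in $\hat V_b$ and $\hat V_{b'}$. Only $b'=b$ contributes to its $P$-block, because one link cannot remove both defects created on another. For a single link, with all generators taken at $\lambda=0$, the second order term of $UHU^\dagger$ is

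$$
\tfrac12[G,\hat V]+\tfrac12[G,\chi({\cal L})\hat V]+\tfrac12[G',H_0].
$$

Only the first commutator has a $P$-block, and $GP=H_0^{-1}\hat VP$. Hence $Y_b=\epsilon^2W_b^{(2)}-K_b^0$ satisfies $PY_bP=0$.

Moreover $Y_b$ commutes with $\Pi(0)$, so it cannot create defects out of a state with fewer than two pairs in its support. We can thus use (8) with $\xi=\epsilon$ and $Z\le\sum_{i<j}h_ih_j$. Together with (7) this gives

$$
\pm\sum_bY_b\le C\epsilon N_q+C\epsilon^3\sum_b\Lambda_b .
$$

For the third term, consider a piece $O_\rho$ supported on a ball $X$. By its construction it has the vacuum of $X$ as an eigenvector and leaves the one pair space of $X$ invariant. We may therefore write

$$
O_\rho=c_\rho+\sum_{i,j\in X}m^\rho_{ij}a_i^\dagger a_j+O'_\rho ,\tag{15}
$$

where $|m^\rho_{ij}|\le2\|O_\rho\|$ and $O'_\rho$ is Hermitian and annihilates both of these spaces. Every state in their orthogonal complement contains a defect or at least two pairs. It follows that

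$$
\pm O'_\rho\le C|X|^2\|O_\rho\|\Big(\sum_Xq_i+\sum_{i<j\in X}h_ih_j\Big).
$$

Since $|X|$ grows polynomially with $\rho$, Eq. (7) bounds the sum of these operators over $\rho$ and $b$ by $C(N_q+\sum_b\Lambda_b)$.

The matrices $m^\rho_{ij}$ add up to the one pair block $m_{ij}$ of $\sum_bW_b^{(3)}$, with the vacuum energy subtracted. This matrix is real, symmetric, translation invariant and rapidly decaying. With $\bar m=\sum_jm_{ij}$,

$$
\sum_{ij}m_{ij}a_i^\dagger a_j=\bar mN_p-\frac12\sum_{i\ne j}m_{ij}\Lambda_{ij}.\tag{16}
$$

The last sum is again bounded by $C\sum_b\Lambda_b$. Finally, the terms proportional to $N_p$ in (10) and (16) can be replaced by multiples of $N_h$, at a cost $C\epsilon^2N_q$. Since $\tau_b\ge c\epsilon^2$ in case (E), this proves (12) there.

In case (N) the volume of a ball can grow exponentially, so we apply the flow (13) to each ladder separately. Write the interladder hopping as $t_z\sum_bT_b$. It is transformed into $t_z(\sum_bT_b+Y)$. Here $Y$ is a sum of terms of size $\epsilon$ which are quasi-local along two neighboring ladders. Each piece of $Y$ moves one electron between these ladders.

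Next divide the interladder links into at most $2z$ classes of disjoint links. Conjugate with the product, class by class, of the unitaries $\exp(t_zG_b)$, where $G_b=f({\cal L})T_b$ at $\lambda=0$. This circuit enlarges supports by a bounded distance. Each local piece can therefore be Taylor expanded in $t_z$, with derivatives bounded by powers of its radius.

Both $T_b$ and $G_b$ vanish when $b$ contains no hole. Consequently every piece that depends on $t_z$ vanishes when its support contains no hole. In (8) we may then take $Z\le\sum_X(2h_i+q_i)$. There are four kinds of terms.

1. The term $t_z\chi({\cal L})T_b$ annihilates the range of $P$, as before, and is bounded by $Ct_zN_q$.
2. The terms $t_zY$ and $t_z[G_b,W_{b'}]$ have size $\epsilon t_z$. They change the fermion parity of a ladder, so their pieces have no $P$-block. We use (8) with $\xi=t_z$.
3. The terms bilinear in the bare hopping have size $t_z^2$. Their $P$-blocks are the $K_b^0$ of the interladder links, by the calculation above. For what remains after subtracting $K^0_b$ we use (8) with $\xi=\epsilon$.
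4. The Taylor remainders have size $\epsilon t_z^2+t_z^3\le2\epsilon t_z^2$. Each piece is bounded by its norm times $Z$.

Apart from the $K_b^0$, the total is bounded by $C\epsilon(N_q+t_z^2N_p)$. This proves (12) in case (N). Below, $U$ includes the circuit.

We now turn to finite doping and temperature. All expectation values refer to the transformed Gibbs state. Let ${\cal N}$ be the number of rungs and $q=\langle N_q\rangle/{\cal N}$.

The Gibbs state minimizes the free energy among states with the same mean hole number. We compare it with the product state

$$
\prod_i\big(\sqrt{1-\delta}\,|S\rangle+\sqrt\delta\,|0\rangle\big).
$$

This state has no defects, zero entropy, $\langle\Lambda_b\rangle=2\delta^2$ and $\langle h_ih_j\rangle=\delta^2$. In it $K+R$ has expectation value at most $C{\cal N}\delta(\tau_x\delta+\theta\epsilon\tau_z)$.

A rung which is not a singlet with probability $p$ has entropy at most $p\ln(8e/p)$. In the Gibbs state the mean of $p$ is at most $\delta+q$. By subadditivity and concavity its entropy is therefore at most ${\cal N}(\delta+q)\ln(8e/\delta)$. For $\eta\le1$ we have $T\ln(8e/\delta)\le\Gamma\le C\epsilon^2$, so the part containing $q$ is absorbed by $H_0\ge gN_q$. Eqs. (11) and (12) now give

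$$
q+\frac1{\cal N}\sum_b\tau_b\langle\Lambda_b\rangle\le C\delta\,\Gamma\eta .\tag{17}
$$

In particular $q\le C\epsilon^2\eta\delta$. The means of $\langle\Lambda_b\rangle$ and $\langle h_ih_j\rangle$ over the links along the ladders are at most $C\eta\delta$.

The gap of the Laplacian on a cell is $\gamma$ in case (N), and at least $4/\ell^2$ in case (E). A positive matrix gives a positive quadratic form in the operators $a_i$. Therefore

$$
\sum_{b\subset\text{cell}}\tau_b\Lambda_b\ge c\,\Gamma\Big(\sum_{i\in\text{cell}}h_i-n_c\,\bar a^\dagger\bar a\Big).\tag{18}
$$

For a family of operators $O_i$, let $[O]^2$ be the mean over cells of $\langle\bar O^\dagger\bar O\rangle$. This defines a seminorm, and $[O]^2$ is at most the mean of $\langle O_i^\dagger O_i\rangle$. From (17) and (18),

$$
\delta(1-C\eta)\le[a]^2\le\delta .\tag{19}
$$

It remains to express the physical order parameter in terms of $a$. An operator which adds two electrons to $X$ vanishes unless $X$ contains holes. Summing over pieces, a quasi-local family of size $s$ which adds two electrons has $[O]\le Cs\sqrt\delta$. As $U\Delta_y^\dagger U^\dagger-a_i$ has size $\epsilon$, this gives

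$$
[U\Delta_y^\dagger U^\dagger-a]\le C\epsilon\sqrt\delta .\tag{20}
$$

For the legs we need one more order. Up to a remainder of size $\epsilon^2$, the operator $U\Delta_x^\dagger U^\dagger$ equals the strictly local operator

$$
F=\Delta_x^\dagger+\Big[\sum_bf({\cal L})V_b,\ \Delta_x^\dagger\Big]_{\lambda=0}.
$$

The operator $\Delta_x$ changes the parity of both rungs of its link $b=(ij)$, so only this link contributes to $PFP$. Its matrix elements are

$$
\langle00|\Delta_x|{\pm}{\pm}\rangle=\tfrac12,\qquad \Delta_x|SS\rangle=-\tfrac14\big(|{+}{+}\rangle+|{-}{-}\rangle\big).
$$

Inserting these and (9) into $PF^\dagger P=-P(\Delta_xH_0^{-1}V_b+V_bH_0^{-1}\Delta_x)P$, we find the amplitude $r$ for $|S0\rangle\to|00\rangle$ and $-r/2$ for $|SS\rangle\to|S0\rangle$. Thus

$$
PFP=\frac r2\big[a_i(3h_j-1)+a_j(3h_i-1)\big]P .\tag{21}
$$

By the consequences of (17), $[PFP+ra]\le C\epsilon\sqrt{\eta\delta}$, and $[FQ]\le C\sqrt q$.

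For the last part, $B=QFP$, expand $\langle\bar B^\dagger\bar B\rangle$ as a double sum. Terms with overlapping supports contribute at most $C\delta/n_c$. For disjoint supports the even operators commute, so that

$$
|\langle B_i^\dagger B_j\rangle|=|\langle B_jB_i^\dagger\rangle|\le C\sqrt{\langle Q_i\rangle\langle Q_j\rangle}.
$$

These terms contribute at most $Cq$. Collecting the estimates,

$$
[U\Delta_x^\dagger U^\dagger+ra]\le C\sqrt\delta\,\big(\epsilon\sqrt\eta+\epsilon^2+n_c^{-1/2}\big).\tag{22}
$$

The $C_{\alpha\beta}$ are the scalar products belonging to this seminorm, and $r$ is a fixed positive multiple of $\epsilon$. Eqs. (19), (20) and (22) therefore prove (5).

At high temperature we expand the Gibbs operator in the $V_b$ and collect terms by the set of links which occur. By Hölder's inequality a connected set has normalized weight at most $\prod_b(e^{\|V_b\|/T}-1)$, whatever the on-rung terms and the chemical potential. For $T\ge Ct_x$ the weights satisfy the Kotecký–Preiss convergence criterion [14]. Deleting a set $X$ of rungs then changes the normalized partition function by a factor of at most $e^{|X|}$.

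Number conservation forces the two rungs in $\langle a_i^\dagger a_j\rangle$, now taken in the untransformed state, to lie in the same connected set. The sum over such sets converges on any graph of bounded degree when $T/t_x$ is large enough. Hence $\sum_j|\langle a_i^\dagger a_j\rangle|\le C$, which gives $C_{yy}\le C/n_c$ and completes the proof.

Eq. (21) also determines the fate of the d-wave sign at larger doping. Consider a single ladder of fixed length $L$, and let $\psi_k$ be its ground state with $2k$ holes. Let $e_k$ be the lowest eigenvalue of $K$ with $k$ pairs and no defects. We claim that for $0\le k<L$, as $\epsilon\to0$,

$$
\frac{\langle\psi_{k+1}|\sum_i\Delta_x|\psi_k\rangle}{\langle\psi_{k+1}|\sum_i\Delta_y|\psi_k\rangle}=r\Big[\frac{3(e_{k+1}-e_k)}{2u}-1\Big]+O_L(\epsilon^2).\tag{23}
$$

The lowest state $\varphi_k$ of $K$ is unique and positive by the Perron–Frobenius theorem. The transformed Hamiltonian couples defect-free states to defects only at order $\epsilon^2$. So $U\psi_k$ has a defect component $O_L(\epsilon^2)$, and its remaining part is $\varphi_k+O_L(\epsilon)$. We may therefore evaluate the ratio with (21) and the states $\varphi_k$.

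Without defects, $K=\tau_x\sum_b(1-{\cal P}_b)+u\sum_ih_ih_{i+1}$, where ${\cal P}_b$ exchanges two rungs. The first sum commutes with $A^\dagger=\sum_ia_i^\dagger$. Taking the matrix element of $[K,A^\dagger]$ gives

$$
(e_{k+1}-e_k)\langle\varphi_{k+1}|A^\dagger|\varphi_k\rangle=u\,\Big\langle\varphi_{k+1}\Big|\sum_ia_i^\dagger(h_{i-1}+h_{i+1})\Big|\varphi_k\Big\rangle .
$$

The matrix element of $A^\dagger$ is positive, and substitution in (21) proves (23).

Now let $L\to\infty$ in the leading term, averaging $k/L$ over a small interval around $\delta$. The ratio becomes $r[3e'(\delta)/2u-1]$. Here $e(\delta)$ is the convex energy density of $K$, which is an XXZ chain, and $e'$ is a one-sided derivative where necessary. The ratio is thus nondecreasing in $\delta$.

Positivity of $K$ and the uniform trial state give $0\le e\le u\delta^2$. Convexity then gives $e'(\delta)\le e(2\delta)/\delta\le4u\delta$ for $\delta\le1/2$. Interchanging pairs and singlets gives $e(1-\delta)=e(\delta)+u(1-2\delta)$, and so $e'\ge u$ for $\delta>1/2$. The ratio therefore rises from $-r$ to $2r$. It is negative for $\delta<1/6$ and positive for $\delta>1/2$, for all couplings with $u>0$. At $v_x=2\tau_x$ the pairs map to free fermions, $e'=2\tau_x(1-\cos\pi\delta)$, and

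$$
\frac{\Delta_x}{\Delta_y}=\frac r2\,(1-3\cos\pi\delta).\tag{24}
$$

In this case the sign changes at $\delta=\pi^{-1}\arccos(1/3)\approx0.39$. Such a reversal was found earlier in variational, mean field and density matrix renormalization group calculations [15]. Its exact relation (23) to the equation of state appears to be new.

In summary, the superconducting transition proposed in Ref. 2 has been proved for strong rung ladders on expander networks. The Hamiltonian contains only electron hopping and spin exchange, and the local constraint is kept exactly. No threshold in the interladder hopping or in the doping has to be exceeded. The modified d-wave sign of the mean field theory is confirmed. The order parameter, however, grows as $\sqrt\delta$ in this regime, whereas the Gutzwiller factor makes it linear in $\delta$.

Two limitations remain. We have not estimated $\epsilon_0$, and the argument does not reach the isotropic couplings $J_x=J_y=0.3t$ of Ref. 2. Also, on Euclidean arrays we obtain coherence only up to lengths of order $\delta^{-1/2}$, so that long range order at fixed doping in the thermodynamic limit is still open there. The inequality (12) holds on these lattices for all sizes and may serve as a starting point for that problem.

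&nbsp;
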